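\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ue}{U_{\varepsilon}}
\newcommand{\ufin}{U^{\mathrm{fin}}_{\varepsilon}}
\newcommand{\ures}{U^{\mathrm{res}}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\Fr}{\mathrm{Fr}}

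\title{Irreducible Modules of Quantum Algebras at Roots of Unity\\ inside Maximal Cyclic Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra of rank $n$ with $N$ positive roots, and let $\e$ be a root of unity of order $l$. Putting $q=\e$ in the quantum group of $\g$ produces Lusztig's algebra $\ures_\e$, with its finite dimensional subalgebra $\ufin$ \cite{L}, and the De Concini--Kac algebra $\ue$ \cite{DK}. For odd $l$ (prime to $3$ in type $G_2$), an irreducible $\ue$-module has an $l$-character $\chi$, which determines an element $\pi(\chi)$ of the simply connected group $G$. The quantum coadjoint action twists the module and moves $\pi(\chi)$ within its conjugacy class \cite{DKP1}. The irreducible $\ufin$-modules account only for the central classes.

In type $A$, Date, Jimbo, Miki and Miwa \cite{DJMM} wrote down a family of $l^N$-dimensional $\ue$-modules $\cV$, the maximal cyclic representations. Nakashima \cite{N} showed that, for odd $l$ and special parameters, $\cV$ is a $\ufin$-module whose unique primitive vector generates an irreducible submodule. Using Schnizer's formulas \cite{S}, this was extended case by case to types $B,C,D$ by Abe and Nakashima \cite{AN} and to type $G_2$ by Abe \cite{A}, again for odd $l$ and for the central classes. Kaneda and Nakashima \cite{KN} found that the modules of \cite{N} are not baby Verma modules unless they are irreducible. For a recent construction of other families in type $A$, by Gelfand--Tsetlin bases, see \cite{CHZ}.

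We consider a maximal cyclic representation $\cV(a,b,\lm)$ for every $\g$ and every reduced word of the longest element of the Weyl group, and we treat all conjugacy classes. There are three results.
\begin{itemize}
\item[(1)] Nakashima's realization of the irreducible $\ufin$-modules holds in all types, for all reduced words, and at every root of unity for which the defining relations make sense, even orders included (Theorem \ref{fin}).
\item[(2)] For odd $l$ (prime to $3$ in type $G_2$) we determine exactly which irreducible $\ue$-modules are submodules of some $\cV(a,b,\lm)$. The answer is an explicit condition on $\chi$, satisfied over a dense open subset of every conjugacy class. Hence \emph{every} irreducible $\ue$-module embeds in a maximal cyclic representation after a twist (Theorem \ref{main}). The twist cannot be omitted.
\item[(3)] In type $A$ with $l$ odd, every irreducible $\ue$-module is, up to a twist, the \emph{unique} irreducible submodule of one of the representations of \cite{DJMM}, and it is generated by a parabolic analogue of the primitive vector. In other types the same holds for the classes which are regular in a Levi subgroup, if $l$ is also prime to the bad primes of that subgroup (Theorem \ref{levi}, Corollary \ref{typeA}).
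\end{itemize}

Several ingredients come from earlier work. The construction of $\cV$ uses Feigin's homomorphism \cite{B}. Realizations of quantum groups in quantum tori are known for generic $q$ in all types \cite{SS,Ip,GS}; we derive the version we need in order to specialize it. The relation between $l$-characters and flags parallels the description of the center of the quantum differential operators in \cite{BK,T}, and the appearance of baby Verma modules parallels \cite{BMR}. For recent work on the $l$-center see \cite{LTV}. The integration of derivations is the method of \cite{DK,DKP1,BG}, and the grading argument in 6.3 is modelled on \cite{FP}.

Section 2 collects the facts we use about the algebras. Section 3 constructs the representations, and Section 4 proves (1). In Section 5 we compute the $l$-character of $\cV$ and describe the twists. Section 6 proves (2) and (3).

\section{Algebras at roots of unity}

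\subsection{Integral forms and specializations}

Let $\al_i$ and $\Lambda_i$ $(i\in I)$ be the simple roots and the fundamental weights. Write $c_{ij}=\langle\al_i^\vee,\al_j\rangle$ and $(\al_i,\al_j)=d_ic_{ij}$, with $\min d_i=1$. Let $Q\subset P$ be the root and weight lattices, $P_+$ the set of dominant weights, and $\rho=\sum\Lambda_i$. In $G$ we have the maximal torus $T=\mathrm{Hom}(P,\C^\times)$ and the Borel subgroups $B_\pm=TN_\pm$. The Chevalley generators of $\g$ are $e_i,f_i$.

Put $q_i=q^{d_i}$. The $\C(q)$-algebra $U_q$ has generators $E_i,F_i,K_\mu$ $(\mu\in P)$, with $K_i=K_{\al_i}$. They satisfy $K_0=1$, $K_\mu K_\nu=K_{\mu+\nu}$, the quantum Serre relations, and
\[
K_\mu E_i=q^{(\mu,\al_i)}E_iK_\mu,\qquad K_\mu F_i=q^{-(\mu,\al_i)}F_iK_\mu,\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\]
We take the coproduct and the root vectors $E_\beta,F_\beta$ from \cite{J}. Thus
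\begin{equation}\label{cop}
\begin{aligned}
\Delta E_i^{(m)}&=\sum_{r+s=m}q_i^{rs}E_i^{(r)}K_i^s\otimes E_i^{(s)},\\
\Delta F_i^{(m)}&=\sum_{r+s=m}q_i^{rs}F_i^{(r)}\otimes F_i^{(s)}K_i^{-r}.
\end{aligned}
\end{equation}

Throughout, $\e\in\C$ is a root of unity of order $l$ such that $\e_i=\e^{d_i}$ satisfies $\e_i^2\ne1$ for all $i$. Let $\cA$ be the local ring of $\C[q]$ at $q=\e$. Let $U_\cA$ be the $\cA$-algebra generated by $E_i,F_i,K_\mu$, and $\ures_\cA$ the one generated by $E_i^{(m)},F_i^{(m)},K_i^{\pm1}$. The subscript $\e$ denotes reduction modulo $q-\e$. The algebra $\ufin\subset\ures_\e$ is generated by $E_i,F_i,K_i^{\pm1}$. A vector is \emph{primitive} if all $E_i$ kill it.

\subsection{Dual Verma modules}

Let $\cO$ be a copy of $U_q^-$, in which we write $\phi_i,\phi_\beta$ for $F_i,F_\beta$. It is graded by $|\phi_i|=-\al_i$, and $\ct(f)$ denotes the constant term of $f$. Define $\partial_i$ by
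\[
\partial_i\phi_j=\delta_{ij},\qquad \partial_i(ff')=\partial_i(f)f'+q^{(\al_i,|f|)}f\,\partial_i(f').
\]
Let $E_i$ act as $\partial_i$. Up to a unit of $\cA$ in each degree, the pairing $\ct(uf)$ between $U_q^+$ and $\cO$ is the standard one. It is nondegenerate, and the PBW monomials in the $\phi_\beta$ are dual, up to units of $\cA$, to the PBW monomials in the $E_\beta^{(r)}$ \cite[Chapters 6 and 8]{J}. In particular, the primitive vectors of $\cO$ are the scalars.

Let $\lm$ be a character of $P$, and put $\lm_i=\lm(\al_i)$. The pairing identifies $\cO$ with the dual Verma module $\cO(\lm)$, on which
\begin{equation}\label{act}
\begin{gathered}
K_\mu f=\lm(\mu)q^{(\mu,|f|)}f,\qquad E_if=\partial_if,\\
F_if=\frac{\lm_if\phi_i-\lm_i^{-1}q^{-(\al_i,|f|)}\phi_if}{q_i-q_i^{-1}}.
\end{gathered}
\end{equation}
To check the last formula, note that an operator of degree $-\al_i$ is determined by its commutators with the $\partial_j$, and compute these by the Leibniz rule. We also allow the characters $q^\mu:\beta\mapsto q^{(\mu,\beta)}$ of $Q$, where $\mu\in P$. Whenever they occur, we use only the action of $E_i,F_i,K_i^{\pm1}$.

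Substitution in \eqref{act} shows that
\begin{equation}\label{mult}
\cO(\lm')\otimes\cO(\lm)\longrightarrow\cO(\lm'\lm),\qquad f'\otimes f\longmapsto\lm'(|f|)^{-1}f'f
\end{equation}
is a homomorphism. So $\cO(1)$ is a module algebra; we denote this action by a dot. Moreover each $\cO(\lm)$, with $\cO$ acting by left multiplication, is a module over the smash product
\[
\cS=\cO\,\#\,U_q,\qquad uf=\sum(u_{(1)}\cdot f)u_{(2)}.
\]

Let $\cO_\cA$ be the graded lattice dual to $(\ures_\cA)^+$, and put $\cS_\cA=\cO_\cA\#U_\cA$. Here $\cO_\cA$ is a subalgebra with the PBW monomials as a basis, and it is stable under the $\partial_i$. By the triangular decomposition it is stable under $\ures_\cA$ in $\cO(q^\mu)$. Unless $(\g,l)=(G_2,4)$, we have $\cO_\e\cong\ue^-$, and this algebra has no zero divisors \cite[\S1]{DK}.

For $\mu\in P_+$, the submodule $V(\mu)\subset\cO(q^\mu)$ generated by $1$ is the finite dimensional irreducible module of highest weight $\mu$. The lattice $V_\cA(\mu)=V(\mu)\cap\cO_\cA$ reduces to a finite dimensional $\ures_\e$-submodule $V_\e(\mu)\subset\cO_\e(q^\mu)$.

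\subsection{The $l$-center}

In this subsection, and in Sections 5 and 6, we assume:
\begin{equation}\label{odd}
l\text{ is odd, and prime to $3$ if $\g$ is of type $G_2$.}
\end{equation}
The elements $E_\beta^l,F_\beta^l,K_\mu^l$ generate a central Hopf subalgebra $\cZ$ of $\ue$, over which $\ue$ is free of finite rank \cite{DK,DKP1}. For $\chi\in H=\mathrm{Spec}\,\cZ$, put $U_\chi=\ue/(\ker\chi)$. Every irreducible $\ue$-module is a $U_\chi$-module for one $\chi$, its \emph{$l$-character}.

Lusztig's Frobenius map $\Fr:\ures_\e\to U(\g)$ is a Hopf algebra homomorphism \cite{L}. It sends $E_\beta^{(r)}$ to $e_\beta^{r/l}/(r/l)!$ if $l\mid r$ and to $0$ otherwise, and similarly for $F_\beta^{(r)}$; here $e_\beta,f_\beta$ are root vectors of $\g$. Its transpose identifies $\C[N_+]$ with the central subalgebra of $\cO_\e$ generated by the $\phi_\beta^l$.

Regard $\C[N_+]$ as the dual Verma module of $\g$ with highest weight $\nu\in P_+$. Then the inclusion
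\begin{equation}\label{frob}
\C[N_+]\subset\cO_\e(q^{l\nu})\quad\text{is $\ures_\e$-linear,}
\end{equation}
where $\ures_\e$ acts on the left side through $\Fr$. Indeed, $\ct(uf)=(\Fr(u)f)(1)$ holds by definition for $u$ in the positive part, hence for all $u$ by the triangular decomposition. In particular the irreducible $G$-module $\overline V(\nu)$ embeds in $V_\e(l\nu)$. A vector $v$ becomes the function $y\mapsto v_\nu^*(yv)$ on $N_+$, where $v_\nu^*$ takes the coefficient of the highest weight vector.

Next recall the quasi-$R$-matrix \cite[Chapters 7 and 8]{J}, an ordered product
\[
\Theta=\prod_{\beta>0}\ \sum_{r\ge0}q_\beta^{-r(r-1)/2}(q_\beta^{-1}-q_\beta)^r\,F_\beta^{(r)}\otimes E_\beta^r,\qquad q_\beta=q^{(\beta,\beta)/2},
\]
which is independent of the choice of root vectors. In $\mathrm{End}\,V(\mu)\otimes U_q$ put $\kappa=\sum_\nu\mathrm{pr}_\nu\otimes K_\nu$, where the $\mathrm{pr}_\nu$ are the weight projections, and set $R_-=\Theta\kappa^{-1}$ and $R_+=\Theta_{21}\kappa^{-1}$. Then
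\begin{equation}\label{R}
\Delta(u)R_-=R_-\Delta^{\mathrm{op}}(u),\qquad \Delta^{\mathrm{op}}(u)R_+=R_+\Delta(u).
\end{equation}
Since $F_\beta^{(r)}\otimes E_\beta^r=F_\beta^r\otimes E_\beta^{(r)}$, both $R_\pm$ lie in $\mathrm{End}\,V_\cA(\mu)\otimes U_\cA$. Take $\mu=l\nu$, put $q=\e$, and restrict to $\overline V(\nu)$. Then $R_\pm$ become the following $\cZ$-valued points of $B_\pm$:
\begin{equation}\label{gpm}
\begin{aligned}
g_-&=\prod_\beta\exp\big((\e_\beta^{-1}-\e_\beta)^lE_\beta^l\,f_\beta\big)\cdot h^{-1},\\
g_+&=\prod_\beta\exp\big((\e_\beta^{-1}-\e_\beta)^lF_\beta^l\,e_\beta\big)\cdot h^{-1},\qquad h(\mu)=K_\mu^l.
\end{aligned}
\end{equation}
We use them to identify $\chi\in H$ with a pair $(g_-,g_+)\in B_-\times B_+$ having a common torus part $h^{-1}$. The map
\[
\pi:H\longrightarrow B_-B_+\subset G,\qquad \pi(\chi)=g_-g_+
\]
is a finite unramified covering. Up to conventions it is the map of \cite{DKP1}.

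\section{Representations}

Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$ of the longest element. It need not be the one used to define the root vectors. We do not assume \eqref{odd} in this section.

\subsection{The Feigin homomorphism}

Let $A$ be the $\C(q)$-algebra with basis $t^m$ $(m\in\Z^N)$ and multiplication
\[
t^rt^s=q^{-B(r,s)}t^{r+s},\qquad B(r,s)=\sum_kd_{i_k}r_ks_k+\sum_{j<k}(\al_{i_j},\al_{i_k})r_js_k.
\]
It is graded by $|t^m|=-\sum m_k\al_{i_k}$. Let $A_\cA$ be the $\cA$-span of the basis, and let $\epsilon_k$ be the unit vectors of $\Z^N$. Define
\[
\Phi:\cO\longrightarrow A,\qquad
\Phi(f)=\sum_{m\in\Z_{\ge0}^N}\ct\big(E_{i_1}^{(m_1)}\cdots E_{i_N}^{(m_N)}f\big)\,t^m .
\]
This is a homomorphism of graded algebras \cite{B}: if one expands $\Phi(ff')$ by \eqref{cop} and moves the $K_i$ to the left, the factor that appears is $q^{-B(r,s)}$. Clearly $\Phi(\cO_\cA)\subset A_\cA$ and $\Phi(\phi_i)=\sum_{k:\,i_k=i}t^{\epsilon_k}$.

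For $\mu\in P_+$, put $\mu_k=s_{i_k}\cdots s_{i_1}\mu$ and $p_k=\langle\al_{i_k}^\vee,\mu_{k-1}\rangle\ge0$. The extremal vectors $v_0=1$, $v_k=F_{i_k}^{(p_k)}v_{k-1}$ lie in $V_\cA(\mu)$. They have weights $\mu_k$ and satisfy $E_{i_k}v_{k-1}=0$ and $E_{i_k}^{(p_k)}v_k=v_{k-1}$. We order $\Z^N$ lexicographically.

\begin{lem}\label{ext}
\begin{enumerate}
\item $\Phi(v_N)=t^{(p_1,\dots,p_N)}$.
\item If $p_k>0$, the leading term of $\Phi(F_{i_k}v_{k-1})$ is $[p_k]_{q_{i_k}}t^{(p_1,\dots,p_{k-1},1,0,\dots,0)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $t^m$ occurs in $\Phi(v)$ for a weight vector $v\in V(\mu)$, and that $m_r=p_r$ for $r<j$. Then $v'_j=E_{i_{j+1}}^{(m_{j+1})}\cdots E_{i_N}^{(m_N)}v$ is nonzero of weight $\mu_{j-1}-m_j\al_{i_j}$. The $\al_{i_j}$-string through $\mu_{j-1}$ ends at $\mu_j$, so $m_j\le p_j$. This gives (ii).

The space $U_q^-v_{j-1}$ contains $U_q^-v_j$ and is stable under $E_{i_j}$. So for $v=v_N$, descending induction gives $v'_j\in U_q^-v_j$. Its weight is therefore at most $\mu_j$, and $m_j\ge p_j$. This gives (i).
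\end{proof}

For $i\in I$, take $\mu=-w_0\Lambda_i$ and $D=v_N$. By Lemma \ref{ext}(i) we may define
\[
\psi_i=q^{(\mu,\al_i)}\,\Phi(D)^{-1}\Phi(\partial_iD)\in A_\cA .
\]

\begin{lem}\label{inner}
For homogeneous $f\in\cO$ we have
\[
(q_i-q_i^{-1})\,\Phi(\partial_if)=\psi_i\Phi(f)-q^{(\al_i,|f|)}\Phi(f)\psi_i .
\]
\end{lem}

\begin{proof}
Put $\eta=\mu+w_0\mu$. All $F_j$ kill $D$ in $\cO(q^\mu)$, so \eqref{act} gives $Df=q^{(\eta,|f|)}fD$. Apply $\partial_i$ to this equation, and use the same equation for $\partial_if$. We obtain
\[
\big(q^{-(\eta,\al_i)}-q^{(w_0\mu-\mu,\al_i)}\big)D\,\partial_if=(\partial_iD)f-q^{(\eta+\al_i,|f|)}f\,\partial_iD .
\]
The scalar on the left is $q^{-(\mu,\al_i)}(q_i-q_i^{-1})$. Now apply $\Phi$ and multiply by $\Phi(D)^{-1}$ on the left.
\end{proof}

\subsection{Maximal cyclic representations}

Let $\cW$ be the $\cA$-algebra with generators $X_k^{\pm1},Z_k^{\pm1}$ $(1\le k\le N)$, where $Z_kX_k=q_{i_k}X_kZ_k$ and generators with different indices commute. It acts faithfully on $A$ by
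\[
X_kt^m=t^{m+\epsilon_k},\qquad Z_kt^m=q_{i_k}^{m_k}t^m .
\]
Left and right multiplications by elements of $A_\cA$ belong to $\cW$. So does the operator $f\mapsto q^{(\mu,|f|)}f$ for $\mu\in P$.

\begin{lem}\label{dense}
An element of $\cW\otimes\C(q)$ which kills $\Phi(\cO)$ is zero. An element of $\cW_\e$ which kills $\Phi(\cO_\e)$ kills $A_\e$.
\end{lem}

\begin{proof}
A coroot is indivisible in the coroot lattice. So for each $k$ there is $\mu\in P_+$ with $p_k\equiv1\pmod l$, and then $[p_k]_{q_{i_k}}$ is a unit of $\cA$. The $N$ exponents obtained in this way from Lemma \ref{ext}(ii) form a basis of $\Z^N$. Taking products, we see that each element of the monoid $M$ generated by them is a leading exponent both in $\Phi(\cO)$ and in $\Phi(\cO_\e)$.

In either case, write the given operator as $t^m\mapsto\sum_rw_r(m)t^{m+r}$. Each $w_r$ is a linear combination of characters of $\Z^N$. If some $w_r$ is nonzero, take the largest such $r$. Comparison of leading terms shows that $w_r$ vanishes on $M$. This is impossible, because distinct characters of $\Z^N$ remain distinct on $M$, hence linearly independent.
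\end{proof}

Write $\{z\}_i=(z-z^{-1})/(q_i-q_i^{-1})$.

\begin{pro}\label{hom}
For $\lm\in T$ there is a unique algebra homomorphism $\varphi_\lm:\cS_\cA\to\cW$ such that $\varphi_\lm(s)\Phi(f)=\Phi(sf)$ for all $f\in\cO(\lm)$. It sends $f\in\cO_\cA$ to left multiplication by $\Phi(f)$, and
\begin{align*}
\varphi_\lm(K_\mu)&=\lm(\mu)\prod_kZ_k^{-\langle\al_{i_k}^\vee,\mu\rangle},\\
\varphi_\lm(F_i)&=\sum_{k:\,i_k=i}X_k\Big\{\lm_iZ_k^{-1}\prod_{j<k}Z_j^{-c_{i_ji}}\Big\}_i,\\
\varphi_\lm(E_i)\,t^m&=\frac{\psi_it^m-q^{(\al_i,|t^m|)}t^m\psi_i}{q_i-q_i^{-1}} .
\end{align*}
\end{pro}

\begin{proof}
These elements of $\cW$ have the intertwining property by \eqref{act} and Lemma \ref{inner}. Hence every relation of $\cS_\cA$ holds on $\Phi(\cO)$. Lemma \ref{dense} shows that it holds in $\cW$, and also gives uniqueness.
\end{proof}

Let $\cV$ have the basis $u_m$, $m\in(\Z/l\Z)^N$. For $a,b\in(\C^\times)^N$, let $\cW_\e$ act on it by
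\[
X_ku_m=a_ku_{m+\epsilon_k},\qquad Z_ku_m=b_k\e_{i_k}^{m_k}u_m .
\]
Through $\varphi_\lm$ we get a module $\cV(a,b,\lm)$ over $\cS_\e$, and so over $\ue$. We call it a \emph{maximal cyclic representation}.

\medskip
\noindent{\sl Remark.}
In type $A_n$, take the word $(n,\dots,1;\ n,\dots,2;\ \dots;\ n)$, and let $k$ be the position of the letter $i$ in the $j$-th block. In the notation of \cite[\S3.1]{N}, rescale the variables $z$ so that all $r_i=1$, and put
\[
X_k=-(x_{j,j+n-i}\,x_{j+1,j+1+n-i}\cdots x_{i,n})^{-1},\qquad
Z_k=z_{j-1,j-1+n-i}\,z_{j,j+n-i}^{-1},
\]
and $\lm_i=s_i^{-1}$. Our formulas for $F_i$ and $K_i$ then become those of \cite{N}. The two formulas for $E_i$ agree as well. Indeed, their difference is independent of $\lm$, kills $t^0$ and commutes with all $\varphi_\lm(F_j)$. Since $1$ generates $\cO(\lm)$ for generic $\lm$, Lemma \ref{dense} applies. So for this word we recover the family of \cite{DJMM}.

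\section{Primitive vectors and $\ufin$-modules}

Here $l$ may be even or odd. We specialize $b$ to $\mathbf 1=(1,\dots,1)$ and leave $a$ arbitrary.

\begin{lem}\label{prim}
Suppose that $(\g,l)\ne(G_2,4)$. If $z\in\cO_\e$ is homogeneous and primitive, then $F_i\cdot z=0$ for all $i$.
\end{lem}

\begin{proof}
Let $l_i\ge2$ be the order of $\e_i^2$. Our assumptions give $l_i\ge1-c_{ij}$ for $j\ne i$. The Serre relation therefore implies $\mathrm{ad}(E_i^{(l_i)})E_j=0$. This is a linear relation among the $E_i^{(r)}E_jE_i^{(s)}$, $r+s=l_i$, whose coefficients are signed powers of $q$. Hence
\[
E_jE_i^{(l_i)}\in\C\,E_i^{(l_i)}E_j+(\ufin)^+,
\]
and this also holds for $j=i$. The algebra $(\ures_\e)^+$ is generated by the $E_i$ and the $E_i^{(l_i)}$. So it is spanned by products $u'u''$, with $u'$ a monomial in the $E_i^{(l_i)}$ and $u''$ a monomial in the $E_i$.

By duality, a nonzero homogeneous primitive vector of $\cO_\e$ has its degree in $Q'=\bigoplus\Z\,l_i\al_i$. Let $z\ne0$. Since $\e^{2(\al_i,l_j\al_j)}=1$, we get $K_i^2\cdot z=z$, so $F_i\cdot z$ is again primitive. Its degree $|z|-\al_i$ is not in $Q'$. Thus it is zero.
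\end{proof}

\begin{thm}\label{fin}
Let $\e$ be any root of unity with $\e_i^2\ne1$ for all $i$. Let $\mu\in P_+$, and choose $\lm\in T$ with $\lm_i=\e^{(\mu,\al_i)}$.
\begin{enumerate}
\item The operators $E_i,F_i,K_i^{\pm1}$ make $\cV(a,\mathbf 1,\lm)$ a $\ufin$-module.
\item The vector $u_0$ is primitive, and $\ue u_0$ is the irreducible $\ufin$-module of highest weight $\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
The map $A_\e\to\cV$, $t^m\mapsto a^mu_m$, is a surjection of $\cW_\e$-modules. A relation of $\ufin$ holds on $\cO_\e(\lm)=\cO_\e(q^\mu)$, because $\ures_\e$ acts there. So it holds on $\Phi(\cO_\e)$, then on $A_\e$ by Lemma \ref{dense}, and then on $\cV$. This proves (i).

The composite $\cO_\e(\lm)\to A_\e\to\cV$ is a homomorphism sending $1$ to $u_0$. For (ii) it is thus enough to prove that the submodule $Y=\ue^-1$ of $\cO_\e(\lm)$ is irreducible. It is graded, and it is finite dimensional because it lies in $V_\e(\mu)$.

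Suppose first that $(\g,l)\ne(G_2,4)$. Let $z\in Y$ be nonzero, homogeneous and primitive. By Lemma \ref{prim}, left multiplication by $z$ commutes with every $F_i$ on $\cO_\e(\lm)$. Hence $zY=\ue^-z\subset Y$, and all powers of $z$ lie in $Y$. As $\cO_\e$ has no zero divisors, this forces $|z|=0$. So the primitive vectors of $Y$ are the scalars. The $E_i$ raise degrees, so every nonzero submodule contains a nonzero primitive vector. It therefore equals $Y$.

Finally let $(\g,l)=(G_2,4)$. Then $F_i^2=0$ in $\ures_\e$, and $F_i^2\cdot\phi_j=0$ reads $\phi_i^2\phi_j+\phi_j\phi_i^2=0$ for $i\ne j$. These are the Serre relations of type $A_2$ at the root of unity $\e^3$. The numbers $\e^{(\al_i,\al_j)}$ are also those of $A_2$ at $\e^3$, and the $\lm_i$ are powers of $\e^3$. So $\phi_i\mapsto\phi_i$ defines a homomorphism from the algebra $\cO_{\e^3}$ of type $A_2$ to $\cO_\e$. By \eqref{act} it commutes with $E_i$ and $K_i$, and with $F_i$ up to sign. It maps the module $Y$ of type $A_2$, already known to be irreducible, onto ours.
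\end{proof}

\section{Central characters and twists}

From now on we assume \eqref{odd}.

\subsection{The $l$-character of $\cV$}

Let $\cB=B_-\backslash G$, with base point $x_0$. We identify $N_+$ with the open set $x_0N_+$. Put
\[
y(\tau)=\exp(\tau_1e_{i_1})\cdots\exp(\tau_Ne_{i_N}),\qquad
\cT=\{x_0y(\tau)\mid\tau\in(\C^\times)^N\}.
\]
The map $\tau\mapsto x_0y(\tau)$ is an open embedding \cite{FZ}. Its image $\cT$ is $T$-stable, and lies in the open orbit of $N_+$ and in that of $N_-$. Each of these groups acts simply transitively on its open orbit.

To the parameters $(a,b,\lm)$ we attach $\tau,\tau'\in(\C^\times)^N$ and $h\in T$ by
\begin{equation}\label{tau}
\begin{gathered}
\tau_k=\Big(a_kb_k^{-1}\prod_{j>k}b_j^{-c_{i_ji_k}}\Big)^l,\qquad
\tau'_k=\Big(\lm_{i_k}a_kb_k^{-1}\prod_{j<k}b_j^{-c_{i_ji_k}}\Big)^l,\\
h(\mu)=\Big(\lm(\mu)\prod_kb_k^{-\langle\al_{i_k}^\vee,\mu\rangle}\Big)^l .
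\end{gathered}
\end{equation}
Set $x=x_0y(\tau)$ and $x'=x_0y(\tau')$.

\begin{pro}\label{char}
\begin{enumerate}
\item On $\cV(a,b,\lm)$, the algebra $\C[N_+]$ acts by evaluation at $x$. The algebra $\cZ$ acts by the unique character $\chi=(g_-,g_+)$ with torus part $h^{-1}$ such that
\begin{equation}\label{flag}
xg_-=x',\qquad x'g_+=x .
\end{equation}
\item Every triple $(x,x',h)\in\cT\times\cT\times T$ arises from some parameters.
\item The $l^n$ modules $\cV(a,b,\zeta\lm)$, where $\zeta\in T$ and $\zeta^l=1$, have the same pair $(x,\chi)$. They are pairwise non-isomorphic as $\cS_\e$-modules.
\end{enumerate}
\end{pro}

We call $(x,\chi)$ the \emph{support} of $\cV(a,b,\lm)$. Note that $\pi(\chi)$ fixes $x$.

\begin{proof}
(i) For $f\in\C[N_+]$, the element $\Phi(f)$ is obtained from the polynomial $f(y(\tau))$ by replacing each $\tau^m$ with $t^{lm}$. In $\cW$, left and right multiplication by $t^{l\epsilon_k}$ are
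\[
X_k^lZ_k^{-l}\prod_{j>k}Z_j^{-lc_{i_ji_k}}\qquad\text{and}\qquad X_k^lZ_k^{-l}\prod_{j<k}Z_j^{-lc_{i_ji_k}}.
\]
They act on $\cV$ as the scalars $\tau_k$ and $\lm_{i_k}^{-l}\tau'_k$. This proves the first assertion. Also $K_\mu^l$ acts as $h(\mu)$.

For $\mu\in P_+$ define two maps $V(\mu)\otimes\cO(\lm)\to\cO(q^\mu\lm)$ by
\[
\mathsf m(v\otimes f)=q^{-(\mu,|f|)}vf,\qquad \mathsf m'(v\otimes f)=\lm(|v|)^{-1}fv .
\]
By \eqref{mult}, $\mathsf m$ is a homomorphism for $\Delta$, and $\mathsf m'$ is one for $\Delta^{\mathrm{op}}$. A degree-preserving homomorphism into $\cO$ is determined by its degree zero part, since the primitive vectors of $\cO$ are the scalars. Using \eqref{R} and evaluating at $1\otimes1$, we find
\begin{equation}\label{mR}
\mathsf mR_-=\lm(\mu)^{-1}\mathsf m',\qquad \mathsf m'R_+=\lm(\mu)^{-1}\mathsf m .
\end{equation}
For $v\in V_\cA(\mu)$, the operators $\mathsf m(v\otimes\cdot)$ and $\mathsf m'(v\otimes\cdot)$ correspond under $\Phi$ to elements of $\cW$. By Lemma \ref{dense}, \eqref{mR} holds in $V_\cA(\mu)^*\otimes\cW$. We may therefore put $q=\e$ and let it act on $\cV$.

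Take $\mu=l\rho$ and $v\in\overline V(\rho)$. By the first paragraph, $\mathsf m'(v\otimes\cdot)$ acts as $v_\rho^*(y(\tau')v)$. Similarly $\mathsf m(v\otimes\cdot)$ acts as $v_\rho^*(y(\tau)v)$ times a nonzero scalar independent of $v$. Embed $\cB$ in $\mathbb P(\overline V(\rho)^*)$. Then \eqref{mR} says that \eqref{flag} holds for points with values in the image of $\cZ$ in $\mathrm{End}\,\cV$. We know that $h$ is scalar, and the orbit maps $N_\pm\to\cB$ at points of $\cT$ are open embeddings. Hence $g_\pm$ are scalar and are determined by \eqref{flag}.

(ii) Formula \eqref{tau} defines a homomorphism between tori of dimension $2N+n$, so it suffices to show that its differential is injective. Write $b_k=\exp(d_{i_k}\beta_k)$ and $\lm(\mu)=\exp(\xi_0,\mu)$, and put $\xi_k=\xi_0-\sum_{j\le k}\beta_j\al_{i_j}$. Then
\[
h(\mu)=\exp l(\xi_N,\mu),\qquad \tau'_k/\tau_k=\exp l(\xi_{k-1}+\xi_k-\xi_N,\al_{i_k}).
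\]
On the kernel of the differential, $\xi_N=0$ and $(\xi_{k-1}+\xi_k,\al_{i_k})=0$. If $\xi_k=0$, then $\xi_{k-1}=\beta_k\al_{i_k}$ is orthogonal to $\al_{i_k}$, so it is zero. By descending induction all $\beta_k$ and $\xi_0$ vanish. The equations for the $\tau_k$ then show that the $a$-components vanish too.

(iii) The first assertion is clear from \eqref{tau}. Define $\mathsf m_0\in V_\cA(\mu)^*\otimes\cS_\cA$ by $\mathsf m_0(v)=vK_\mu^{-1}$. It acts as $\lm(\mu)^{-1}\mathsf m$, so \eqref{mR} gives
\[
\mathsf m_0R_-R_+=\lm(\mu)^{-2}\mathsf m_0\quad\text{on }\cV(a,b,\lm).
\]
The elements $\mathsf m_0$ and $R_\pm$ do not involve $\lm$, and $\mathsf m_0(1)$ is invertible. Thus the $\cS_\e$-module determines $\lm^2$. Since $l$ is odd, (iii) follows.
\end{proof}

\subsection{Twists}

The Hopf subalgebra $\cZ$ acts on $\cO_\e(1)$ through the counit. By \eqref{frob}, $\ue$ acts on $\C[N_+]$ through the counit. Hence $\C[N_+]\otimes\cZ$ is central in $\cS_\e$. It is the coordinate ring of $\cX=x_0N_+\times H$, and $\cS_\e$ is free of finite rank over it. Let $\cS_{x,\chi}$ denote the fibre at $(x,\chi)$; it contains $U_\chi$.

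For $s\in\cS_\cA$ put
\[
\mathbf e_i(s)=E_i^{(l)}s-K_i^lsK_i^{-l}E_i^{(l)},\qquad
\mathbf f_i(s)=(F_i^{(l)}s-sF_i^{(l)})K_i^l .
\]
The elements $E_i^l,F_i^l,K_i^l$ are central in $\cS_\e$, and $[l]_{q_i}!$ has a simple zero at $\e$. So these operators preserve $\cS_\cA$ and induce derivations of $\cS_\e$. They preserve $\ue$, where they are $\cZ$-linear combinations of the derivations defining the quantum coadjoint action in \cite{DK,DKP1}.

Let $G$ act on $\cB\times G$ by $(x,g)\gamma=(x\gamma,\gamma^{-1}g\gamma)$. Vector fields lift to $\cX$ along the \'etale map $\mathrm{id}\times\pi$.

\begin{lem}\label{fields}
The derivations $\mathbf e_i,\mathbf f_i$ preserve $\C[\cX]$. They induce the lifts of the vector fields by which $e_i,f_i$ act on $\cB\times G$.
\end{lem}

\begin{proof}
For $f\in\C[N_+]$, formula \eqref{cop} gives $\mathbf e_i(f)=E_i^{(l)}\cdot f$ and $\mathbf f_i(f)=F_i^{(l)}\cdot f$, since the divided powers of orders $1,\dots,l-1$ kill $f$. By \eqref{frob} with $\nu=0$, these are the required fields on $x_0N_+$.

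By \eqref{R}, $\mathcal L=R_-R_+$ commutes with $\Delta E_i^{(l)}$ and $\Delta F_i^{(l)}$. As $\mathcal L$ has total degree zero,
\[
[K_i^l\otimes E_i^{(l)},\mathcal L]=(K_i^l\otimes1)\,(\mathrm{id}\otimes\mathbf e_i)(\mathcal L),\qquad
[1\otimes F_i^{(l)},\mathcal L]=(\mathrm{id}\otimes\mathbf f_i)(\mathcal L)\,(1\otimes K_i^{-l}).
\]
All other terms of \eqref{cop} lie in $\mathrm{End}\,V_\cA(l\nu)\otimes U_\cA$. Put $q=\e$ and restrict to $\overline V(\nu)$. Then $\mathcal L$ becomes $g=g_-g_+$, and of those other terms only $e_i\otimes1$ and $f_i\otimes K_i^{-l}$ survive. We obtain
\[
\mathbf e_i(g)=[g,e_i],\qquad \mathbf f_i(g)=[g,f_i]
\]
in every $\overline V(\nu)$. This is the assertion on $\pi^*\C[G]$. It extends to $\cZ$, which is obtained from $\pi^*\C[G]$ by inverting the elements $K_{\Lambda_j}^{-2l}$ and adjoining their square roots.
\end{proof}

For $J\subset I$ let $Q_J=\bigoplus_{j\in J}\Z\al_j$, and let $\mathfrak u_J$ be the ideal of $\ue^+$ generated by the $E_i$ with $i\notin J$. It is the sum of the homogeneous components of $\ue^+$ of degree outside $Q_J$. So every $\mathbf e_i$ preserves it.

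\begin{pro}\label{twist}
Let $\Gamma$ be $G$ or $N_+$. Let $(x,\chi)\in\cX$, and let $(x_1,g_1)\in x_0N_+\times B_-B_+$ lie in the $\Gamma$-orbit of $(x,\pi(\chi))$. Then there are $\chi_1\in\pi^{-1}(g_1)$ and an algebra isomorphism $\cS_{x,\chi}\to\cS_{x_1,\chi_1}$ which maps $U_\chi$ onto $U_{\chi_1}$. If $\Gamma=N_+$, it also matches the images of each $\mathfrak u_J$.
\end{pro}

\begin{proof}
Take iterated commutators of the $\mathbf e_i$, and also of the $\mathbf f_i$ if $\Gamma=G$. By Lemma \ref{fields}, this shows that the lifted field of any element of $\mathrm{Lie}\,\Gamma$ is induced by a derivation $\delta$ of $\cS_\e$. This derivation preserves $\ue$, and it preserves $\mathfrak u_J$ if $\Gamma=N_+$.

Along an integral curve of the field, $\delta$ defines a connection on the bundle with fibres $\cS_{x,\chi}$. By the Leibniz rule, parallel transport is an algebra isomorphism. It respects the images of any $\delta$-stable subspace, because finitely many generators of the $\C[\cX]$-module spanned by that subspace satisfy a closed linear system of differential equations.

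Let $O^\circ$ be the intersection of the given orbit with $x_0N_+\times B_-B_+$. It is connected, being Zariski open in the orbit, and its preimage in $\cX$ is a finite covering of it. The lifted fields span the tangent spaces of this preimage. So any two points of one connected component are joined by finitely many integral curves. Each component maps onto $O^\circ$, and the proposition follows.
\end{proof}

We call the isomorphisms $U_\chi\to U_{\chi_1}$ constructed in this proof \emph{twists}. The same word is used for modules transported by them.

\section{Irreducible $\ue$-modules}

\subsection{Comparison with baby Verma modules}

Suppose that $\pi(\chi)\in B_-$, that is, $\chi(F_\beta^l)=0$ for all $\beta$. Let $U_\chi^{\le0}$ be the subalgebra of $U_\chi$ generated by the $F_i$ and $K_\mu$. The $F_i$ generate a nilpotent ideal in it. So its irreducible modules are the $l^n$ one-dimensional modules $\C_\nu$, where $\nu\in T$ and $\nu^l=h$. The modules
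\[
I_\chi(\nu)=\mathrm{Hom}_{U_\chi^{\le0}}(U_\chi,\C_\nu),\qquad
M_\chi(\nu)=U_\chi\otimes_{U_\chi^{\le0}}\C_\nu
\]
have dimension $l^N$. By Frobenius reciprocity, every irreducible $U_\chi$-module is a submodule of some $I_\chi(\nu)$ and a quotient of some $M_\chi(\nu)$.

\begin{lem}\label{origin}
Let $\pi(\chi)\in B_-$, and let $W$ be an $\cS_{x_0,\chi}$-module of dimension $l^N$. There is a character $\nu$, which determines the $\cS_{x_0,\chi}$-module $W$ up to isomorphism, such that $W\cong I_\chi(\nu)\cong M_\chi(\e^{2\rho}\nu)$ over $U_\chi$.
\end{lem}

\begin{proof}
The algebra $\cO_\e$ acts through $\overline\cO=\cO_\e/(\phi_\beta^l:\beta>0)\cong(\ufin)^-$. This is a local Frobenius algebra of dimension $l^N$. Let $\mathfrak m$ be its maximal ideal. Its socle is spanned by the top PBW monomial $\omega$, of degree $-2(l-1)\rho$.

By the duality of the PBW bases, for nonzero $f\in\overline\cO$ there is $u\in\ue^+$ with $\ct(u\cdot f)\ne0$. So $\overline\cO$ has no nonzero proper $\ue$-stable ideal. The annihilator in $\overline\cO$ of an $\cS_{x_0,\chi}$-module is $\ue$-stable, because $u\cdot f=\sum u_{(1)}fS(u_{(2)})$, where $S$ is the antipode. Hence every nonzero module contains a vector $w$ with $\omega w\ne0$, and then $\overline\cO w$ is free of rank one. It follows that $W$ is irreducible over $\cS_{x_0,\chi}$ and free of rank one over $\overline\cO$.

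The ideal $\mathfrak m$ is stable under $F_i$ and $K_\mu$. So $W/\mathfrak mW\cong\C_\nu$ for some $\nu$. The projection $\mathrm{pr}:W\to\C_\nu$ induces a homomorphism
\[
\theta:W\longrightarrow I_\chi(\nu),\qquad \theta(w)(u)=\mathrm{pr}(uw).
\]
For $f\in\overline\cO$ and $u\in\ue$ we have
\[
\theta(fw)(u)=\sum\ct(u_{(1)}\cdot f)\,\theta(w)(u_{(2)}).
\]
Thus $\ker\theta$ is a proper $\cS_{x_0,\chi}$-submodule, and $\theta$ is bijective. The same formula shows that $\nu$ determines the action of $\overline\cO$.

Finally, $F_i\cdot\omega=0$ by degree, so the line $\omega W$ is a $U_\chi^{\le0}$-submodule with character $\e^{2\rho}\nu$. It is stable under $\overline\cO$, and $\cS_{x_0,\chi}=U_\chi\overline\cO$. So it generates $W$ over $U_\chi$. Comparing dimensions gives the second isomorphism.
\end{proof}

\begin{pro}\label{baby}
Let $\cV(a,b,\lm)$ have support $(x,\chi)$, and let $(x_0,g_0)$ be in the $G$-orbit of $(x,\pi(\chi))$. There are $\chi_0\in\pi^{-1}(g_0)$ and a twist $U_\chi\to U_{\chi_0}$ which carries the $l^n$ modules $\cV(a,b,\zeta\lm)$, $\zeta^l=1$, to the $l^n$ modules $I_{\chi_0}(\nu)\cong M_{\chi_0}(\e^{2\rho}\nu)$, in some order. If $g_0=y(\tau)\pi(\chi)y(\tau)^{-1}$, the twist can be chosen to match the images of each $\mathfrak u_J$.
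\end{pro}

\begin{proof}
As $\pi(\chi)$ fixes $x$, we have $g_0\in B_-$. Apply Proposition \ref{twist}, with $\Gamma=N_+$ in the last case. By Proposition \ref{char}(iii) we obtain $l^n$ pairwise non-isomorphic $\cS_{x_0,\chi_0}$-modules of dimension $l^N$. By Lemma \ref{origin} their characters $\nu$ are distinct, so every $\nu$ occurs.
\end{proof}

\subsection{The irreducible submodules of $\cV$}

Define
\[
\Omega=\{(g_-,g_+)\in H\mid\text{there is }x\in\cT\text{ with }xg_-\in\cT\text{ and }xg_-g_+=x\}.
\]
The fibre of $\pi$ through $(g_-,g_+)$ consists of the pairs $(g_-s,sg_+)$ with $s\in T$ and $s^2=1$. Since $\cT$ is $T$-stable, $\Omega$ is a union of fibres of $\pi$.

\begin{lem}\label{position}
Let $\Gamma\supset B_+$ be a parabolic subgroup, possibly $G$, and let $g_0\in B_-\cap\Gamma$. Let $O$ be the $\Gamma$-orbit of $(x_0,g_0)$, and put
\[
\widetilde O=\{(x,\chi)\in\cB\times H\mid(x,\pi(\chi))\in O\}.
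\]
The supports of maximal cyclic representations which lie in $\widetilde O$ form a nonempty, dense, open subset of it.
\end{lem}

\begin{proof}
The set $\widetilde O$ is nonempty because $g_0\in B_-B_+$, and $xg_-g_+=x$ holds on it. By Proposition \ref{char}, the supports are the points where $x\in\cT$ and $xg_-\in\cT$.

Consider the two \'etale maps $\cB\times H\to\cB\times G$ given by
\[
(x,\chi)\longmapsto(x,\,g_-g_+),\qquad (x,\chi)\longmapsto(xg_-,\,g_+g_-).
\]
The second value is the translate of the first by $g_-$. If either value lies in $O$, then $g_-\in\Gamma$, since $g_+\in\Gamma$. So $\widetilde O$ is the full preimage of $O$ under each map, and both restrict to open maps $\widetilde O\to O$.

The set $O\cap(\cT\times G)$ is nonempty, as $\cT\subset x_0\Gamma$. It is therefore dense and open in the irreducible variety $O$. Its two preimages are dense and open in $\widetilde O$, and their intersection is the set of supports.
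\end{proof}

\begin{thm}\label{main}
Assume \eqref{odd}, and let $L$ be an irreducible $\ue$-module with $l$-character $\chi$.
\begin{enumerate}
\item The following conditions are equivalent:
\begin{itemize}
\item[{\rm(a)}] $L$ is isomorphic to a submodule of some $\cV(a,b,\lm)$;
\item[{\rm(b)}] $L$ is a quotient of some $\cV(a,b,\lm)$;
\item[{\rm(c)}] $L$ is a composition factor of some $\cV(a,b,\lm)$;
\item[{\rm(d)}] $\chi\in\Omega$.
\end{itemize}
\item For every conjugacy class $\cC$ of $G$, the set $\Omega$ contains a dense open subset of $\pi^{-1}(\cC)$.
\item Whatever $\chi$ is, some twist of $L$ is a submodule of a maximal cyclic representation.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Each of (a) and (b) implies (c), which implies (d) by Proposition \ref{char}(i). If $\chi\in\Omega$, Proposition \ref{char}(i) and (ii) give parameters for which $\cV(a,b,\lm)$ has $l$-character $\chi$. By Proposition \ref{baby}, $L$ is a submodule of one of the $\cV(a,b,\zeta\lm)$ and a quotient of one of them.

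(ii) Choose $g_0\in\cC\cap B_-$ and apply Lemma \ref{position} with $\Gamma=G$. The projection $\widetilde O\to\pi^{-1}(\cC)$ is smooth and surjective, being a base change of $O\to\cC$. So it maps the set of supports onto a dense open subset, which lies in $\Omega$.

(iii) By (ii), some conjugate $g_1=\gamma^{-1}\pi(\chi)\gamma$ lies in $\pi(\Omega)$. Choose $x\in\cB$ with both $x$ and $x\gamma$ in $x_0N_+$. Proposition \ref{twist} gives a twist $U_\chi\to U_{\chi_1}$ with $\pi(\chi_1)=g_1$. Then $\chi_1\in\Omega$, and (i) applies.
\end{proof}

\noindent{\sl Remark.}
Statement (iii) is false without the twist, for every $\g$ and every reduced word. A noncentral element of $T$ fixes no point of $\cT$, since it rescales some $\tau_k$ nontrivially. So no $\chi$ over such an element belongs to $\Omega$.

\subsection{Generation by primitive vectors}

For $J\subset I$, let $P_J\supset B_+$ be the standard parabolic subgroup, $G_J\supset T$ its Levi subgroup, and $N(J)$ the number of positive roots of $G_J$. An element of $G_J$ is \emph{regular in $G_J$} if its centralizer in $G_J$ has dimension $n$. We call a vector \emph{$J$-primitive} if $\mathfrak u_J$ kills it. For $J=\emptyset$ this means primitive.

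We use the following theorem of De Concini, Kac and Procesi \cite{DKP2}.
\begin{quote}
If $l$ is odd and prime to the bad primes of $G$, and $\pi(\chi)$ is regular in $G$ (so that the symplectic leaf of $\chi$ has dimension $2N$), then every irreducible $U_\chi$-module has dimension $l^N$.
\end{quote}
It extends to semisimple $\g$ by taking tensor products. Under \eqref{odd}, $l$ is automatically prime to the bad primes of $G_J$ unless $G_J$ has a factor of type $E$ or $F$.

\begin{lem}\label{top}
Suppose that $l$ is prime to the bad primes of $G_J$, and that $\pi(\chi)\in B_-\cap G_J$ is regular in $G_J$. The $J$-primitive vectors of $I_\chi(\nu)$ form a space of dimension $l^{N(J)}$, which is contained in every nonzero submodule.
\end{lem}

\begin{proof}
Define the root vectors by a reduced word which begins with one for the longest element of the Weyl group of $G_J$. By \eqref{gpm}, $\chi(E_\beta^l)=0$ for $\beta\notin Q_J$. Hence $U_\chi$ is $\Z$-graded, with $\deg E_i=1=-\deg F_i$ for $i\notin J$ and all other generators in degree zero. The image $\mathfrak u$ of $\mathfrak u_J$ is the part of positive degree in $U_\chi^+$, so it is a nilpotent ideal.

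Restriction identifies $I_\chi(\nu)$ with $(U_\chi^+)^*$. The space $W_J$ of $J$-primitive vectors is then the annihilator of $\mathfrak u$, which is the top graded component. It has dimension $l^{N(J)}$, and it meets every nonzero submodule because $\mathfrak u$ is nilpotent. It is stable under the algebra $U_J$ generated by $E_j,F_j$ $(j\in J)$ and all $K_\mu$. It remains to prove that $W_J$ is irreducible over $U_J$.

The space $W_J$ is graded by $Q_J/lQ_J$, and $K_\mu$ acts in degree $\beta$ as $\nu(\mu)\e^{(\mu,\beta)}$. These characters are distinct because $l$ is prime to the $d_i$. So every $U_J$-submodule is graded. Let $\g_J$ be the semisimple part of $\mathrm{Lie}\,G_J$, and extend $\nu|_{Q_J}$ to the weight lattice of $\g_J$. The same formula then makes $W_J$ a module over the algebra $\ue$ of $\g_J$, and every $U_J$-submodule remains a submodule. By \eqref{gpm}, the group element attached to its $l$-character has the same image as $\pi(\chi)$ in the adjoint group of $\g_J$. So that element is regular. By the theorem quoted above, each composition factor has dimension $l^{N(J)}$. Thus $W_J$ is irreducible.
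\end{proof}

\begin{thm}\label{levi}
Assume \eqref{odd}, and let $l$ be prime to the bad primes of $G_J$.
\begin{enumerate}
\item Let $\cV(a,b,\lm)$ have $l$-character $\chi$. Suppose that $\pi(\chi)\in P_J$ and that its image in $G_J$ is regular in $G_J$. Then $\cV(a,b,\lm)$ has a unique irreducible submodule. Its $J$-primitive vectors form a space of dimension $l^{N(J)}$, and each nonzero one generates that submodule.
\item Let $\cC$ be a conjugacy class containing an element regular in $G_J$. Every irreducible $\ue$-module with $l$-character over $\cC$ has a twist of the form $\ue v$, with $v$ a $J$-primitive vector as in {\rm(i)}.
\item For such $\cC$ and all $\chi$ in a dense open subset of $\pi^{-1}(\cC)$, every irreducible $U_\chi$-module is itself the unique irreducible submodule of some $\cV(a,b,\lm)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The element $g_0=y(\tau)\pi(\chi)y(\tau)^{-1}$ lies in $B_-\cap P_J=B_-\cap G_J$. It is conjugate in $G_J$ to the image of $\pi(\chi)$, so it is regular in $G_J$. Proposition \ref{baby} carries $\cV$ to some $I_{\chi_0}(\nu)$ and preserves $J$-primitive vectors. By Lemma \ref{top}, these vectors lie in every nonzero submodule. The assertions follow.

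For the rest, choose $g_0\in\cC\cap B_-\cap G_J$ regular in $G_J$.

(ii) Lemma \ref{position} with $\Gamma=P_J$ gives a $P_J$-conjugate $g_1$ of $g_0$ in $\pi(\Omega)$. As in the proof of Theorem \ref{main}(iii), the given module has a twist with $l$-character over $g_1$, and this twist embeds in some $\cV(a,b,\lm)$. Now apply (i).

(iii) Apply Lemma \ref{position} with $\Gamma=G$. As in the proof of Theorem \ref{main}(ii), every $\chi$ in a dense open subset of $\pi^{-1}(\cC)$ occurs in a support lying in $\widetilde O$. Proposition \ref{baby} carries the corresponding modules $\cV(a,b,\zeta\lm)$ to all the $I_{\chi_0}(\nu)$, with $\pi(\chi_0)=g_0$. Each of these has a unique irreducible submodule by Lemma \ref{top}, and every irreducible $U_{\chi_0}$-module occurs in this way.
\end{proof}

A Jordan matrix in $SL_{n+1}$ is regular in the Levi subgroup given by its Jordan blocks. So Theorem \ref{levi} covers all classes in type $A$.

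\begin{cor}\label{typeA}
Let $\g=\mathfrak{sl}_{n+1}$ and let $l>1$ be odd. Up to a twist, every irreducible $\ue$-module is the unique irreducible submodule of a maximal cyclic representation of \cite{DJMM}. For a suitable $J$, it is generated by any nonzero $J$-primitive vector of that representation.
\end{cor}

The case $J=\emptyset$ supplements Theorem \ref{fin}. It also reduces the question on the quotient $\cV/\ue u_0$, raised at the end of \cite{N}, to the corresponding question for baby Verma modules.

\begin{cor}
Assume \eqref{odd}. For all $a$ and all $\lm\in T$, the primitive vectors of $\cV(a,\mathbf 1,\lm)$ are the multiples of $u_0$, and $\ue u_0$ is the unique irreducible submodule. If $\lm$ is as in Theorem \ref{fin}, then $\cV(a,\mathbf 1,\lm)$ is a twist of $I_\chi(\lm)$ by an automorphism of $U_\chi$. The two modules have isomorphic lattices of submodules, with the same irreducible subquotients.
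\end{cor}

\begin{proof}
The vector $u_0$ is the image of $1\in\cO_\e(\lm)$, so it is primitive. Hence $\chi(E_\beta^l)=0$ and $\pi(\chi)\in B_+$. Apply Theorem \ref{levi}(i) with $J=\emptyset$.

For $\lm$ as in Theorem \ref{fin}, $\pi(\chi)=\lm^{-2l}$ is central. So $\chi$ is constant along the curves in the proof of Proposition \ref{twist}, and the twist in Proposition \ref{baby} lies in the identity component of $\mathrm{Aut}\,U_\chi$. It therefore fixes the isomorphism class of each irreducible module. Since the socle of $I_\chi(\nu)$ has highest weight $\nu$, comparison of socles gives $\nu=\lm$.
\end{proof}

Two problems remain. For the classes not covered by Theorem \ref{levi}, Theorem \ref{main} embeds a twist of each irreducible module in some $\cV(a,b,\lm)$, but we have not proved that it can be made the only irreducible submodule. By Proposition \ref{baby} and Lemma \ref{position}, this is equivalent to the same question for the modules $I_\chi(\nu)$. Nor do we obtain an explicit basis of $\ue u_0$, which was also asked for in \cite{N}.

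\end{document}
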